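\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\U}{\mathbb U}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Positive dissections of modular products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11P82, 11P84; Secondary 11F27, 11F30, 37A17}
\keywords{dissections, partition inequalities, sign patterns, theta series, $t$-cores, unipotent flows}

\begin{abstract}
Berkovich and Garvan found the sign of every coefficient of Stanley's product by dissecting it into products whose coefficients are visibly nonnegative. Many other sign patterns have been proved in this way, and many are known only through the circle method.

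We show that a dissection proof always exists in weight at most $0$. Let $f$ be a weakly holomorphic modular form of such a weight on a congruence subgroup, with rational coefficients and with exponents in one class modulo $1$. Then its coefficients are all nonnegative if and only if $f$ is a finite sum, with positive rational multipliers, of products
\[
q^e\prod_{n\ge1}\frac{(1+q^n)^{b(n)}}{(1-q^n)^{a(n)}},
\]
where $a$ and $b$ are even periodic functions with nonnegative integer values. In particular, nonnegativity is decidable for these forms. The proof uses $t$-cores, a theorem of Krivine, and Ratner's theorem for $p$-adic orthogonal groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

For $i=0,2$, let $p_i(n)$ count the partitions of $n$ whose number of odd parts exceeds that of the conjugate by $i$ modulo $4$. Write $(a;q)_\infty=\prod_{j\ge0}(1-aq^j)$, and abbreviate a product of such symbols in the usual way. Stanley \cite{St} proved that
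\begin{equation}\label{eq:stanley}
\sum_{n\ge0}(p_0(n)-p_2(n))q^n=\frac{(-q;q^2)_\infty}{(q^4,-q^2,-q^2;q^4)_\infty}.
\end{equation}
Swisher \cite{Sw} determined the signs of the coefficients for large $n$ by the circle method. Berkovich and Garvan \cite{BG} then showed that \eqref{eq:stanley} equals $F_0(-q^2)+qF_1(-q^2)$, where
\begin{equation}\label{eq:Fi}
F_i(q)=\frac{1}{(q;q)_\infty\,(q^{1+2i},q^2,q^4,q^6,q^{7-2i};q^8)_\infty}.
\end{equation}
All the signs can be read off from this identity.

The Rogers--Ramanujan continued fraction has a similar history. Richmond and Szekeres \cite{RS} found its eventual signs from asymptotics, and Andrews \cite{An} settled all of them by a dissection. The two methods have since been applied to many products. For the analytic one see Schlosser and Zhou \cite{SZ}, Bringmann, Han, Heim and Kane \cite{BHHK}, and Banerjee, Bringmann, Heim and Kane \cite{BBHK}. For dissections see Chan and Yesilyurt \cite{CY}, and Jin, Yao and Zhou \cite{JYZ}, who prove $72$ of the patterns conjectured in \cite{BHHK}. Each dissection proof rests on identities special to the product or family at hand. The object of this paper is to prove that suitable identities always exist.

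Let $q=e^{2\pi i\tau}$ and $\eta=q^{1/24}(q;q)_\infty$. We write $f[n]$ for the coefficient of $q^n$ in $f$, and $f\succeq g$ if $f[n]\ge g[n]$ for all $n\in\Q$. For $w\in\frac12\Z$ let $\M_w$ be the space of weakly holomorphic congruence forms of weight $w$ with rational coefficients. Thus $f\in\M_w$ means that $f/\eta^{2w}$ has rational coefficients, is holomorphic in the upper half plane, is meromorphic at the cusps, and is invariant under some $\Gamma(N)$. We call $N$ a \emph{level} of $f$, and always take $24\mid N$. Every product $\prod(1-q^n)^{a(n)}$ with $a:\Z\to\Z$ even and periodic lies in $\M_{a(0)/2}$ after multiplication by a suitable power of $q$.

A \emph{positive product} is a series
\begin{equation}\label{eq:posprod}
q^e\prod_{n\ge1}\frac{(1+q^n)^{b(n)}}{(1-q^n)^{a(n)}},\qquad e\in\Q,
\end{equation}
with $a,b:\Z\to\Z_{\ge0}$ even and periodic. It generates colored partitions in which the parts of certain colors are distinct.

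\begin{theorem}[Positive Dissection Theorem]\label{thm:main}
Let $w\le0$, and let $f\in\M_w$ have all its exponents in one class modulo $1$. Then $f\succeq0$ if and only if
\begin{equation}\label{eq:main}
f=r_1P_1+\dots+r_sP_s
\end{equation}
for some positive products $P_i$ and positive rational numbers $r_i$.
\end{theorem}

There is no hypothesis on the level or the poles, and coefficients are allowed to vanish. The theorem applies to each arithmetic progression of coefficients, which gives the following.

\begin{corollary}\label{cor:sign}
Let $F$ be a power series with $q^\alpha F\in\M_w$ for some $\alpha\in\Q$ and $w\le0$. If $\varepsilon=\pm1$ and $\varepsilon F[Mn+r]\ge0$ for all $n$, then $\varepsilon\sum_nF[Mn+r]q^n$ has the form \eqref{eq:main}.
\end{corollary}

So every periodic sign pattern without exceptions, for any eta quotient or symmetric periodic product of weight at most $0$, has a proof of the kind given in \cite{BG}. A proposed identity \eqref{eq:main} can be checked by a finite computation, and we obtain a second consequence.

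\begin{corollary}\label{cor:decide}
Suppose that $f$ is as in Theorem \ref{thm:main} and is given as a rational linear combination of products $q^e\prod(1-q^n)^{a(n)}$ in $\M_w$ with $a$ even and periodic. There is an algorithm that decides whether $f\succeq0$.
\end{corollary}

In positive weight only the holomorphic part of a form is left unexplained.

\begin{theorem}\label{thm:pos}
Let $w>0$, and let $f\in\M_w$ have exponents in one class modulo $1$ and satisfy $f\succeq0$. Then $f=f_0+r_1P_1+\dots+r_sP_s$ with positive rational $r_i$. Here $f_0$ is a holomorphic modular form consisting of the terms of $f$ in finitely many arithmetic progressions, and each $P_i$ is a positive product times $2w$ series of the form $\sum_{n\in\Z}q^{(Kn+v)^2/2}$.
\end{theorem}

The proof runs as follows. Section \ref{sec:2} collects facts about theta series and the diamond operators, which we call twists. In Section \ref{sec:3} we dissect $f$ into pieces that each have one dominant cusp. In Section \ref{sec:4} we subtract positive products from a piece until all its twists have nonnegative coefficients. In Section \ref{sec:5} we use $t$-cores to write what remains as a signed count of lattice points divided by an eta power. In Section \ref{sec:6} we cancel the negative points against positive ones by rational rotations. Section \ref{sec:7} contains the proofs of the corollaries and shows that modularity cannot be dropped.

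Several ideas are borrowed. The use of Ratner's $p$-adic theorem for definite quadratic forms comes from Ellenberg and Venkatesh \cite{EV}. Proving membership in a cone by classifying the positive functionals on it is the method of states; see \cite{BSS}. Lemma \ref{lem:basis} is an easy case of Eichler's basis problem, for which see \cite{Wa}, \cite{Mu}. Our argument gives no bound for the number $s$ in \eqref{eq:main}.

\section{Theta series and twists}\label{sec:2}

Let $\A$ be the ring of finite adeles of $\Q$, and let $Q(x)=\frac12(x_1^2+\dots+x_D^2)$. A \emph{test function} $\phi$ on $\Q^D$ is a rational linear combination of indicator functions of cosets $v+K\Z^D$. We also regard it as a locally constant, compactly supported function on $\A^D$. The series
\[
\theta_\phi=\sum_{x\in\Q^D}\phi(x)q^{Q(x)}
\]
form a subspace $\Theta_D$ of $\M_{D/2}$. Any rational quadratic space isometric to $(\Q^D,Q)$ may be used in its place. On $\Q^4$ the form $Q$ represents every positive rational $s$ and is isometric to $sQ$. Recall that $E_4$ is the theta series of $E_8$, and that
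\begin{equation}\label{eq:eta}
\eta(m\tau)=\tfrac12\sum_{y\in\Z}\Bigl(\frac{-4}{y}\Bigr)\Bigl(\frac{-3}{y}\Bigr)q^{my^2/24}.
\end{equation}
Hence $E_4(m\tau)\in\Theta_8$ and $\eta(m\tau)^4\in\Theta_4$ for all $m\ge1$.

For $f\in\M_w$ of level $N$ and $\lambda\in\Zh^\times$, define the \emph{twist}
\[
f^\lambda=\eta^{2w}\cdot\bigl((f/\eta^{2w})\circ\gamma\bigr),\qquad \gamma\in\SL_2(\Z),\quad\gamma\equiv\operatorname{diag}(\lambda^{-1},\lambda)\pmod N.
\]
Twisting is multiplicative. A form has finitely many twists, and $f^\lambda=f$ if $\lambda\equiv\pm1\pmod N$. The theta transformation formula \cite[Prop. 2.1]{Sh2} gives
\begin{equation}\label{eq:twist}
\theta_\phi^\lambda=\theta_{\phi(\lambda\,\cdot)},\qquad \eta(M\tau)^\lambda=\eta(M\tau)\quad\text{if $M$ is a square.}
\end{equation}

Let $m_f(h/k)$ be the order of the pole of $f$ at the cusp $h/k$, so that the expansion there begins with $q^{-m_f(h/k)}$. The \emph{growth} of $f$ is
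\[
c(f)=\max\Bigl(0,\ \sup_{h/k}\frac{24\,m_f(h/k)}{k^2}\Bigr).
\]
Thus $c(1/\eta)=1$, and $c(f)=0$ exactly when $f$ is holomorphic. When $c(f)>0$, a cusp attaining the supremum is called \emph{dominant}.

The group $\mathrm{GL}_2(\Z/N\Z)$ acts on modular functions of level $N$, with $\operatorname{diag}(1,d)$ acting on coefficients by a Galois automorphism \cite[Ch. 6]{Sh1}. Since $f$ has rational coefficients, so has $f^\lambda$. For the same reason $m_f(h/k)$, which depends only on $(h,k)$ modulo $N$, is unchanged when $k$ is multiplied by a unit modulo $N$. We may therefore replace $k$ by $\gcd(k,N)$. Also $m_{f^\lambda}(h/k)=m_f(h'/k)$ for $h'\equiv\lambda^{-1}h\pmod{Nk}$. Consequently
\begin{equation}\label{eq:galois}
24\,m_f(h/k)\le c(f)\gcd(k,N)^2,\qquad c(f^\lambda)=c(f),
\end{equation}
and the denominator of a dominant cusp divides $N$.

Suppose that $c=c(f)>0$ and that $f$ has exponents in $\alpha+\Z$. The circle method (see \cite{Zu}) gives, for $n\in\alpha+\Z$,
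\begin{equation}\label{eq:asym}
f[n]=(T(n)+o(1))\,n^{w/2-3/4}\exp\bigl(\pi\sqrt{2cn/3}\bigr),
\end{equation}
where $T(n)=\sum t_{h/k}e^{-2\pi i(n-\alpha)h/k}$. The sum is over the dominant cusps modulo $1$, and each $t_{h/k}\ne0$. We call $f$ \emph{pure} if $T$ is constant, that is, if $0$ is the only dominant cusp modulo $1$. For a pure form, define $C(f)$ by
\[
f|_{q=e^{-u}}\sim C(f)\,(2\pi/u)^w\,e^{\pi^2c/6u}\qquad(u\to0^+).
\]
Then $C(f)$ is a real cyclotomic number, and $T/C(f)$ is a positive constant depending only on $c$ and $w$. If $0\ne V\succeq0$ is a form with exponents in one class, then $V/\eta$ is pure, because $|V(\tau)|\le V(i\operatorname{Im}\tau)$.

\begin{lemma}[Basis Lemma]\label{lem:basis}
If $D\ge32$, every cusp form in $\M_{D/2}$ lies in $\Theta_D$.
\end{lemma}

It is enough to prove this over the complex numbers. By Poisson summation the cusp forms in $\Theta_D\otimes\mathbb C$ are stable under $\SL_2(\Z)$, and so under averaging over any $\Gamma(N)$. It therefore suffices to show that a cusp form $F$ of weight $\kappa=D/2$ that is orthogonal to all of them is zero.

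Write $D=8r+D'$ with $4\le D'\le11$. Let $\phi$ be a test function on $\Q^{D'}$ with $\phi(0)=0$, and let $N$ be a level of both $F$ and $\theta_\phi$. Put
\[
E=\tfrac12\sum_{\gcd(k,d)=1,\ N\mid k}(k\tau+d)^{-4r}.
\]
This is a linear combination of the series $E_{4r}(m\tau)$ with $m\mid N$, and $E_{4r}$ is a polynomial in $E_4$ and $\eta^{24}$. So $E\in\Theta_{8r}$. It vanishes at each cusp $h/k$ with $N\nmid k$. At the other cusps $\theta_\phi$ vanishes, by \eqref{eq:twist}. Thus $\theta_\phi E$ is a cusp form in $\Theta_D$.

Take the trace of $F\overline{\theta_\phi}$ to $\Gamma_0(N)\cap\Gamma^0(N)$ and unfold $E$. The relation $\langle F,\theta_\phi E\rangle=0$ becomes
\begin{equation}\label{eq:unfold}
\int_{\Zh^\times}\sum_{x\ne0}\phi(\lambda x)\,F^\lambda[Q(x)]\,Q(x)^{1-\kappa}\,d\lambda=0.
\end{equation}
Everything converges absolutely, since $F^\lambda[n]=O(n^{\kappa/2})$ and $\kappa>D'+2$.

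Now let $\phi$ be the indicator of $v+K\Z^{D'}$, with $v\neq0$ and $K$ highly divisible. For each $x$, the set of $\lambda$ with $\phi(\lambda x)\ne0$ is either empty or a coset of the stabilizer of $v$ modulo $K$. Divide \eqref{eq:unfold} by the volume of this stabilizer and let $K$ become more and more divisible. The compact set $\Zh^\times v$ contains no rational vectors other than $\pm v$, so only the terms $x=\pm v$ survive. Hence $F[Q(v)]=0$. As $Q(v)$ is an arbitrary positive rational, $F=0$, and the lemma is proved.

If $A$ is a finite union of arithmetic progressions, let $f_A$ consist of the terms of $f$ with exponents in $A$. By Lemma \ref{lem:basis} we can write $f=\theta_\phi/\eta(M\tau)^d$, with $M$ a square such that $M/24$ is a period of $A$. Then \eqref{eq:twist} shows that $f_A\in\M_w$ and
\begin{equation}\label{eq:commute}
(f_A)^\lambda=(f^\lambda)_{\lambda^{-2}A},\qquad f(K\tau)^\lambda=f^\lambda(K\tau)\quad\text{if $K$ is a square.}
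\end{equation}

We need one more family of functions. For rational $x\notin\frac12+\Z$ put
\[
B_x=\eta\Big/\sum_{n\in\Z}(-1)^nq^{(n+x)^2/2}=\frac{q^{1/24-x^2/2}}{(q^{1/2+x},q^{1/2-x};q)_\infty}\in\M_0 .
\]
The definition, \eqref{eq:twist} and Poisson summation give
\begin{equation}\label{eq:B}
B_{-x}=B_x=-B_{x+1},\qquad B_x^\lambda=B_{\lambda^{-1}x},\qquad B_x|_{q=e^{-u}}\sim\frac{e^{\pi^2/3u}}{2\cos\pi x},
\end{equation}
where $\lambda^{-1}x$ is read in $\Q/2\Z$. Let $\C_w$ be the set of finite sums of weight $w$ expressions
\begin{equation}\label{eq:cone}
\theta_\phi\prod_jB_{x_j}(K_j\tau)\Big/\prod_i\eta(M_i\tau),\qquad\phi\ge0,\quad|x_j|<\tfrac12,
\end{equation}
in which the $K_j$ and $M_i$ are squares of rationals. We have $\C_w\C_{w'}\subset\C_{w+w'}$, and $\C_w$ is stable under rescaling $\tau$ by rational squares. Our aim is to show that $f\succeq0$ lies in $\C_w$, apart from a holomorphic part.

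\section{Reduction to pure forms}\label{sec:3}

\begin{lemma}[Purity Lemma]\label{lem:pure}
Let $f\in\M_w$ have integer exponents. If $M$ is sufficiently divisible, then for every class $A$ modulo $M$ the form $f_A(\tau/M)$ is holomorphic or pure.
\end{lemma}

Let $N$ be a level of $f$. We consider only moduli built from the primes dividing $N$, so that the levels of the forms $f_A$ are built from the same primes. Unions of such classes are the compact open subsets of $\prod_{p\mid N}\Z_p$. By \eqref{eq:asym}, $c(f_{A\cup A'})=\max(c(f_A),c(f_{A'}))$.

Fix a point $\nu$ of this product. We claim that $c(f_A)$ is the same for all sufficiently small neighborhoods $A$ of $\nu$. Let $P$ be the product of the primes $p\mid N$ with $\nu_p=0$, and let $\nu'$ consist of the other components of $\nu$. The set
\[
O=\{\lambda^2\nu':\lambda\equiv1\ (\mathrm{mod}\ N)\}
\]
is compact and open. For a neighborhood $O'\subset O$ of $\nu'$, let $A(O',j)$ be the set of $n$ that are divisible by $P^{2j}$ and have their other components in $O'$. Finitely many sets $\lambda^2O'$ with $\lambda\equiv1\pmod N$ cover $O$. By \eqref{eq:commute} and \eqref{eq:galois},
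\begin{equation}\label{eq:orbit}
c(f_{A(O',j)})=c(f_{A(O,j)}).
\end{equation}

Put $g=f_{A(O,0)}$ and $R=P^{2j}$, and let
\[
g_j=\sum_ng[Rn]q^n=\frac1R\sum_{b\bmod R}g\Bigl(\frac{\tau+b}{R}\Bigr).
\]
The operator $U_{P^2}$ does not raise the level (compare \cite[Prop. 1.5]{Sh2}). So the exponents of the $g_j$ at all cusps have bounded denominators. At the cusp $h/k$, the $b$th summand has polar exponents $-mr^2/R$. Here $r=\gcd(h+bk,R)$, and $-m$ belongs to the finite set of polar exponents of $g$. If a prime $p$ divides both $k$ and $P$, then $p\nmid r$, and $mr^2/R$ has a large power of $p$ in its denominator. Therefore, for large $j$, the form $g_j$ has poles only at cusps with $\gcd(k,P)=1$.

Now express $g_{j+1}$ as a sum of $P^2$ translates of $g_j$ in the same way. At a cusp $h/k$ with $\gcd(k,P)=1$, only the summand with $P^2\mid h+bk$ can have a pole. Its order is $P^2m_{g_j}(h'/k)$, where $h'=(h+bk)/P^2$, and $h\mapsto h'$ permutes the reduced classes modulo $k$. Hence $c(g_{j+1})=P^2c(g_j)$. Since $f_{A(O,j)}=g_j(P^{2j}\tau)$, its growth is independent of $j$ for large $j$. With \eqref{eq:orbit} this proves the claim.

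Take a small neighborhood $A$ of $\nu$. If $c(f_A)=0$, then $f_A$ is holomorphic. Otherwise the function $T$ in \eqref{eq:asym} for $f_A$ is constant on some class containing $\nu$. The constant is not $0$, since the growth on that class is still $c(f_A)$. By compactness, finitely many classes of these two kinds cover $\Z$. Both properties pass to subclasses of any modulus, and the lemma follows.

\section{Making the twists positive}\label{sec:4}

In this section and the next, $f\succeq0$ is pure with exponents in $\alpha+\Z$. We assume that $c=c(f)$ is an integer with $c\ge2$ and $D_0:=c+2w\ge5$.

Put $\alpha'=\alpha+c/24$, and let $N_0$ be a denominator of $\alpha'$. Let $\phi_0$ be $\rho$ times the indicator of
\[
\{x\in N_0^{-1}\Z^{D_0}:Q(x)\in\alpha'+\Z\},
\]
and let $g=\theta_{\phi_0}/\eta^c$. This form is pure of growth $c$, with exponents in $\alpha+\Z$. We choose the rational number $\rho>0$ so small that $C(g)<C(f)$. The classical estimate for sums of five or more squares gives
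\begin{equation}\label{eq:squares}
\theta_{\phi_0}^\lambda[n]\gg n^{D_0/2-1}\qquad(0<n\in\lambda^{-2}\alpha'+\Z).
\end{equation}

\begin{lemma}[Twist Lemma]\label{lem:twist}
There is an $R\in\C_w$, with exponents in $\alpha+\Z$, such that $f_2=f-R$ satisfies $c(f_2-g)<c$ and $f_2^\lambda\succeq0$ for all $\lambda$.
\end{lemma}

We begin with the leading constant. Let $\mathcal K$ be the semiring generated by $\Q_{\ge0}$ and the numbers $1/(2\cos\pi x)$, for rational $|x|<\frac12$. We claim that $\mathcal K$ contains every positive real cyclotomic number.

Since $\prod_{j=1}^{M-1}2\sin(\pi j/M)=M$, the semiring contains $\sin\pi y$ for all rational $0<y<1$. With $\xi_j=\cos(2\pi j/M)$, it therefore contains $1\pm\xi_1$ and
\[
\xi_1-\xi_j=2\sin\tfrac{\pi(j+1)}M\,\sin\tfrac{\pi(j-1)}M\qquad(1<j<M-1).
\]
Krivine's theorem \cite{Kr} concerns a subsemiring $\mathcal T\supset\Q_{\ge0}$ of a commutative ring such that $\Z+\mathcal T$ is the whole ring. It states that an element lies in $\mathcal T$ if it is positive under every real homomorphism that is nonnegative on $\mathcal T$. Apply it to $\mathcal T=\mathcal K\cap\Q(\xi_1)$. The hypothesis holds because $1\pm\xi_1\in\mathcal T$. An embedding with $\xi_1\mapsto\xi_i$, where $i\not\equiv\pm1\pmod M$, sends $\xi_1-\xi_j$ to $\xi_i-\xi_1<0$ when $ij\equiv1$. So only the identity is nonnegative on $\mathcal T$, and the claim follows.

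We may thus write $C(f)-C(g)$ as a sum of terms $r\prod_{j=1}^J(2\cos\pi x_j)^{-1}$. For each term take a large, highly divisible square $K$, and form
\[
V=\frac{\theta_\phi\prod_{j}B_{x_j}(K\tau)}{\eta(\tau)\,\eta(K\tau)^d},\qquad d=(c-1)K-2J.
\]
Here $\phi$ is a positive multiple of the indicator of a coset in $\Q^{2w+d+1}$. We choose the coset so that $V$ has exponents in $\alpha+\Z$. Then $V$ is pure of growth $c$, and we choose the multiple so that $C(V)$ is the given term.

Fix $\delta>0$ with $(1+\delta)(C(f)-C(g))<C(f)$. Then the coefficients of $(1+\delta)\sum V$ are smaller than those of $f$ from some point on. Remove small cosets around the short vectors from the support of each $\phi$, and rescale. This replaces $\phi$ by a function between $0$ and $(1+\delta)\phi$ that has the same integral and vanishes at all rational vectors up to any prescribed length. The sum $R_1\in\C_w$ of the modified forms then satisfies
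\begin{equation}\label{eq:f1}
f_1:=f-R_1\succeq0,\qquad c(f_1-g)<c.
\end{equation}
By \eqref{eq:galois} and \eqref{eq:squares}, for some constant $A$ and all large $n\in\lambda^{-2}\alpha+\Z$,
\begin{equation}\label{eq:lower}
f_1^\lambda[n]\ge n^{-A}\exp\bigl(\pi\sqrt{2cn/3}\bigr).
\end{equation}
So the twists of $f_1$ have only finitely many negative coefficients. We remove these by subtracting an element of $\C_w$ whose nontrivial twists are negative.

Let $N$ be a level of $f_1$. We first construct $S\in\C_0$ such that
\begin{equation}\label{eq:S}
S^\lambda=s(\lambda)+(\text{positive powers of }q),
\end{equation}
where $s(\lambda)\le0$ always, and $s(\lambda)\le-1$ unless $\lambda\equiv\pm1\pmod N$.

Fix $\lambda_0\ne\pm1$. Choose $M>3$ with $\lambda_0^{-1}\equiv l\pmod{2M}$ and $3\le|l|<M$. Put $x=i/M$, where $i$ is the least integer with $i|l|>M/2$. Then $0<x<\frac12<|l|x<\frac32$. By \eqref{eq:B}, $B_x^{\lambda_0}$ begins with $-q^o$ for some $o$, and every twist of $B_x$ has order at least $-1/12$.

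Take $d\ge4$ and $v\in\Q^d$ with $Q(v)=d/24-o>0$. Let $\phi$ be the indicator of $\lambda_0v+K\Zh^d$. If $K$ is sufficiently divisible, then $\pm v$ are the only rational vectors in $\Zh^\times v+K\Zh^d$ with $Q\le d/24+1$. Moreover $\phi(\pm\lambda v)\ne0$ then forces $\lambda\equiv\pm\lambda_0\pmod{2M}$. Hence every twist of $B_x\theta_\phi/\eta^d$ has the shape \eqref{eq:S} with constant term $0$ or $-1$. The constant term is $-1$ for $\lambda$ near $\lambda_0$. The set of $\lambda\not\equiv\pm1\pmod N$ is compact, so a finite sum of such functions is the required $S$.

Next let $d=\max(1,4-2w)$, let $M$ be a large square divisible by $24$, and put $Y=\theta_\phi/\eta(M\tau)^d$. Here $\phi$ is a large constant times the indicator of $\{x\in N^{-1}\Z^{d+2w}:Q(x)\in\alpha+\Z\}$. Then $c(Y)<c$ and $Y^\lambda\succeq0$. By Lagrange's theorem $Y^\lambda[n]>0$ for all $n>-dM/24$ in $\lambda^{-2}\alpha+\Z$. We may therefore assume that $f_1^\lambda+Y^\lambda\succeq0$ for all $\lambda$. Together with \eqref{eq:f1} this gives
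\[
f_1^\lambda-s(\lambda)Y^\lambda\succeq0\qquad\text{for all }\lambda.
\]

Finally put $f_2=f_1-Y\cdot S(K\tau)$, where $K$ is a large square multiple of a level of $S$. By \eqref{eq:commute},
\begin{equation}\label{eq:f2}
f_2^\lambda=\bigl(f_1^\lambda-s(\lambda)Y^\lambda\bigr)-Y^\lambda\cdot\bigl(S^\lambda(K\tau)-s(\lambda)\bigr).
\end{equation}
The last term has exponents in $\lambda^{-2}\alpha+\Z$, and its order tends to infinity with $K$. If the coefficients of $S^\lambda$ are replaced by their absolute values, the resulting series is $O(e^{A'/u})$ at $q=e^{-u}$ for all $u>0$, with $A'$ constant. Evaluating at $u\asymp n^{-1/2}$, we see that the $n$th coefficient of the last term of \eqref{eq:f2} is $O(\exp(\pi\sqrt{2c'n/3}))$ for some $c'<c$, uniformly for large $K$. By \eqref{eq:lower}, $f_2^\lambda\succeq0$ when $K$ is large. Also $c(Y\cdot S(K\tau))<c$. This proves Lemma \ref{lem:twist}.

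\section{Proof of the Positive Dissection Theorem}\label{sec:5}

We shall use the following result, whose proof is deferred to Section \ref{sec:6}.

\begin{lemma}[Transport Lemma]\label{lem:transport}
Let $D\ge9$ and $\beta\in\Q$, and let $\Sigma_0$ be a finite set of primes containing $3$. Let $\phi=\phi'+\phi''$, where $\phi'$ and $\phi''$ are test functions supported in
\[
X=\{x\in\A^D:\ Q(x)\in\beta+\Zh,\ x_p\ne0\text{ for }p\in\Sigma_0\}.
\]
Assume the following.
\begin{enumerate}
\item[(a)] $\phi'\ge0$. For each $x\in X$ there is an $x'$ with $\phi'(x')>0$ and $Q(x')=Q(x)$, such that $x'_p=0$ exactly when $x_p=0$.
\item[(b)] $\phi''$ changes sign under some reflection of $\Q_3^D$.
\item[(c)] For all $\lambda$ we have $\theta_\phi^\lambda\succeq0$, and $\theta_\phi^\lambda[n]\gg n^{D/2-1}$ for large $n\in\lambda^{-2}\beta+\Z$.
\end{enumerate}
Then $\theta_\phi=\theta_\psi$ for some test function $\psi\ge0$.
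\end{lemma}

A partition is a $t$-core if none of its hook lengths is divisible by $t$. By Garvan, Kim and Stanton \cite{GKS}, the generating function for $t$-cores, multiplied by $q^{(t^2-1)/24}$, is
\begin{equation}\label{eq:core}
\kappa_t=\frac{\eta(t\tau)^t}{\eta(\tau)}=\sum_{\substack{x\in b+\Z^t\\x_0+\dots+x_{t-1}=0}}q^{tQ(x)},\qquad b_i=\frac{2i-t+1}{2t}.
\end{equation}
Suppose that $t$ is a square. Then $\kappa_t^\lambda=\kappa_t$. By Witt cancellation the quadratic space in \eqref{eq:core} is isometric to $\Q^{t-1}$. The $p$-adic closure of the coset omits $0$ if $p\mid t$, and contains $0$ if $p\nmid2t$.

Let $f_2=g+e$ be as in Lemma \ref{lem:twist}. Take a large square $t$, divisible by a level of $e$, with $c(e)<c-4/t$. The order of $\eta(t\tau)$ at $h/k$ is $\gcd(k,t)^2/24t$. So by \eqref{eq:galois}, $F=e\,\eta(t\tau)^{ct-4}$ is a cusp form. Put $d=ct$ and $D_1=d+2w$, and consider
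\begin{equation}\label{eq:H1}
H_1=f_2\,\eta(t\tau)^{d}=\theta_{\phi_0}\kappa_t^c+F\,\eta(t\tau)^4.
\end{equation}
Both terms lie in $\Theta_{D_1}$, the second by the Basis Lemma. The coefficients of the second term and of its twists are $O(n^{D_1/4})$. The coefficients of $\kappa_t^c$ up to $n/2$ have sum $\gg n^{(D_1-D_0)/2}$. Hence \eqref{eq:squares} gives
\begin{equation}\label{eq:H1big}
H_1^\lambda[n]\gg n^{D_1/2-1}
\end{equation}
for all large $n$ in the class of exponents of $H_1^\lambda$.

Finitely many coefficients of the $H_1^\lambda$ may still be negative. To correct this, take a large square $t'$ divisible by $6tN_0$, and put
\[
H=H_1\,\kappa_{t'}(t\tau)^d=f_2\,\eta(tt'\tau)^{dt'}.
\]
We claim that $H^\lambda\succeq0$ for all $\lambda$.

Let $a(j)$ be the number of $d$-tuples of $t'$-cores of total size $j$. For $j\ge1$, some member of such a tuple has a first row or first column of length $i\ge\sqrt{j/d}$. Deleting it changes none of the other hook lengths. Therefore
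\begin{equation}\label{eq:coreineq}
a(j)\le2d\sum_{i\ge\sqrt{j/d}}a(j-i),
\end{equation}
whatever the value of $t'$. With $z=dt(t'^2-1)/24$ we have
\begin{equation}\label{eq:conv}
H^\lambda[z+n]=\sum_{j\ge0}H_1^\lambda[n-tj]\,a(j).
\end{equation}
A negative term of this sum has $\nu=n-tj$ in a fixed finite set, so its $j$ is large when $n$ is large. Apply \eqref{eq:coreineq} to that term. The numbers $a(j-i)$ which arise occur in \eqref{eq:conv} with the multipliers $H_1^\lambda[\nu+ti]$, and these tend to infinity with $i$ by \eqref{eq:H1big}. So \eqref{eq:conv} is nonnegative for $n\ge n_1$, where $n_1$ does not depend on $t'$. On the other hand,
\[
H^\lambda=q^{z+dt/24}f_2^\lambda\cdot(1+O(q^{tt'})).
\]
If $t'$ is large, the coefficients \eqref{eq:conv} with $n<n_1$ are thus coefficients of $f_2^\lambda$, and are nonnegative. This proves the claim.

Now write $H=\theta_{\phi'}+\theta_{\phi''}$ according to the two terms of \eqref{eq:H1}. We use the product of the test functions of the separate factors, given by $\phi_0$, \eqref{eq:core}, \eqref{eq:eta} and Lemma \ref{lem:basis}. The test function for $F$ can be taken to be supported where $Q$ lies in the class of exponents of $F$. Let $\beta+\Z$ be the class of exponents of $H$, and let $\Sigma_0$ be the set of primes dividing $t'$. Both functions are supported in $X$, because of the factor $\kappa_{t'}$.

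Condition (a) can be checked one prime at a time. If $x_p\ne0$, choose nonzero core coordinates. Then choose the coordinates belonging to $\phi_0$ to make $Q$ correct, which is possible since every $p$-adic integer is a sum of four squares. If $x_p=0$, then $p\nmid6tt'N_0$, and $0$ lies in the $p$-adic support. For (b), change the sign of the $3$-adic component of one of the four variables $y$ of $\eta(t\tau)^4$ in \eqref{eq:eta}. The first half of (c) is the claim above, and the second half is proved like \eqref{eq:H1big}.

The Transport Lemma now gives $f_2=\theta_\psi/\eta(tt'\tau)^{dt'}$ with $\psi\ge0$. Hence $f=R+f_2\in\C_w$.

Next let $f\succeq0$ be any element of $\M_w$. Rescale $\tau$ by a square to make the exponents integral. Apply the Purity Lemma with a square $M$ so divisible that the growth of every pure piece $f_A(\tau/M)$ is a large integer. By what we have just proved, the pure pieces lie in $\C_w$. Undoing the rescalings, we find that $f$ is the sum of an element of $\C_w$ and a holomorphic form $f_0$, made of the remaining pieces. If $w\le0$, then $f_0$ is a nonnegative constant.

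It remains to turn \eqref{eq:cone} into products. A function $\phi\ge0$ is a positive combination of indicators of cosets $v+K\Z^D$, where we may assume that $|v_i|\le K/2$ and that $K^2$ is a multiple of every $M_i$. The theta series of such a coset is a product of $D$ factors
\[
\sum_{n\in\Z}q^{(Kn+v_i)^2/2}=q^{v_i^2/2}\,(-q^{K^2/2+Kv_i},-q^{K^2/2-Kv_i},q^{K^2};q^{K^2})_\infty,
\]
by Jacobi's triple product identity. There are $D-2w$ eta functions in the denominator of \eqref{eq:cone}. Each of them can absorb one factor $(q^{K^2};q^{K^2})_\infty$ and leave a product with nonnegative exponents. We obtain positive constants times products \eqref{eq:posprod} in a fractional power of $q$, with $2w$ theta factors left over if $w>0$. No cancellation can occur among these terms. So if the exponents of $f$ lie in one class modulo $1$, only integer powers of $q$ occur inside the products. This proves Theorems \ref{thm:main} and \ref{thm:pos}, the converse in Theorem \ref{thm:main} being obvious.

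\section{Proof of the Transport Lemma}\label{sec:6}

Let $G_p=\SO_D(\Q_p)$, and let $G_p^+$ be the kernel of the spinor norm. We use the following standard facts; see \cite{OM}, \cite{PR}.

The group $G_p^+$ is generated by unipotent elements, and acts transitively on the nonzero vectors of any given norm. Its proper open subgroups are bounded \cite{Pr}. The $S$-arithmetic subgroups of a definite orthogonal group are cocompact lattices. The spin group of a form in at least five variables has strong approximation away from any prime. By Borel's density theorem, the Zariski closure of a lattice in a closed linear $p$-adic group contains all the unipotent one-parameter subgroups of that group.

The main tool is the theorem of Ratner \cite{Ra} and Margulis and Tomanov \cite{MT}. Let $\Lambda$ be a lattice in $G_p$, and let $J^+\subset G_p$ be generated by unipotent one-parameter subgroups. The theorem states that every ergodic $J^+$-invariant probability measure on $\Lambda\backslash G_p$ is the $L$-invariant measure on a closed orbit of some closed subgroup $L\supset J^+$.

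A line $\Q_pv$ with $v\in\Q^D$ will be called \emph{rational}.

\begin{lemma}\label{lem:rigid}
Let $\Lambda\subset\SO_D(\Q)$ be a cocompact lattice in $G_p$. A $\Lambda$-invariant Radon measure on $\Q_p^D\setminus\{0\}$ that gives no mass to rational lines is invariant under $\mathrm O_D(\Q_p)$.
\end{lemma}

After disintegrating along $Q$, we may assume that the measure lives on one quadric $G_p/J$. The stabilizer $J$ is $\SO_{D-1}$ or $\SO_{D-2}\ltimes\Q_p^{D-2}$, and is unimodular. The measure therefore lifts to a measure on $G_p$ that is left $\Lambda$-invariant and right $J$-invariant. This descends to a finite measure on $\Lambda\backslash G_p$. Let $J^+$ be the subgroup of $J$ generated by unipotent one-parameter subgroups. It is open in $J$, and its Lie algebra $\mathfrak j$ is perfect.

Almost every $J^+$-ergodic component is carried by a closed orbit $\Lambda gL$, in which $g$ can be chosen so that the vector $x$ corresponding to $gJ$ is on no rational line. Conjugating by $g$, we may assume that $J$ is the stabilizer of $x$ and that $\Lambda\cap L$ is a lattice in $L$.

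The map $\Xi\mapsto\Xi x$ identifies $\mathfrak{so}_D/\mathfrak j$ with $x^\perp$, and every proper $\mathfrak j$-submodule of $x^\perp$ lies in $\Q_px$. Suppose that the Lie algebra $\mathfrak l$ of $L$ is proper. Then $\mathfrak l$ preserves the line $\Q_px$, so $[\mathfrak l,\mathfrak l]=\mathfrak j$. The common kernel of $\mathfrak j$ is $\Q_px$, and hence $L$ preserves this line. The Zariski closure of $\Lambda\cap L$ is then a $\Q$-group that preserves the line and, by Borel density, contains $J^+$. Its derived Lie algebra is $\mathfrak j$. So $\mathfrak j$ and its common kernel are defined over $\Q$, contrary to the choice of $x$.

Thus $L$ is open and unbounded, and it contains $G_p^+$. The lifted measure is right invariant under $G_p^+J=G_p$, so it is a Haar measure. The measure on the quadric is then the $G_p$-invariant one, which is also invariant under $\mathrm O_D(\Q_p)$. This proves Lemma \ref{lem:rigid}.

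We now prove Lemma \ref{lem:transport} in five steps. Let $\Sigma\supset\Sigma_0$ consist of all the primes up to a large bound. Outside $\Sigma$, the functions $\phi'$ and $\phi''$ are then indicators of $\Z_p^D$. We regard them as functions on $\prod_{p\in\Sigma}\Q_p^D$, and from now on $X$ denotes the corresponding open subset of this product. Put
\[
\mathcal O=\Z[1/p:p\in\Sigma],\qquad\Gamma=\SO_D(\mathcal O),\qquad\U=\prod_{p\in\Sigma}\Z_p^\times .
\]
For $\lambda\in\U$ we have $\theta_\phi^\lambda=\sum_{u\in\mathcal O^D}\phi(\lambda u)q^{Q(u)}$. A \emph{coboundary} is a linear combination of functions $1_A-1_{\gamma A}$, with $A\subset X$ compact open and $\gamma\in\Gamma$. Adding a coboundary to $\phi$ does not change $\theta_\phi$. We shall find a coboundary that makes $\phi$ nonnegative.

\medskip\noindent
\underline{Step 1: orbit sums.} Call $v\in\mathcal O^D$ primitive if its coordinates generate $\mathcal O$. The group $\Gamma$ is transitive on the primitive vectors of a given norm. Indeed, Witt's theorem gives transitivity over $\Q$ and over $\Z_p$ for $p\notin\Sigma$. The stabilizer of $v$ has all positive rationals as spinor norms over $\Q$, and all units over $\Z_p$. By strong approximation it has class number one over $\mathcal O$, which gives the assertion.

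Let $v$ be primitive, let $\lambda v\in X$, and put $n=Q(v)$. M\"obius inversion gives
\begin{equation}\label{eq:orbitsum}
\sigma(\lambda v):=\sum_{u\in\Gamma v}\phi(\lambda u)=\sum_m\mu_{\text{M\"ob}}(m)\,\theta_\phi^{\lambda m}[n/m^2],
\end{equation}
where $m$ runs over the positive integers free of primes in $\Sigma$. The norms that occur have bounded denominators, and $\theta_\phi^\lambda[n]=O(n^{D/2-1})$. Let $n_0$ be a point beyond which the lower bound in (c) holds. If $\Sigma$ is large enough, the term $m=1$ outweighs the others for $n>n_0$, and it is the only term for $n\le n_0$. So $\sigma(\lambda v)\ge0$, with strict inequality for $n>n_0$.

Let $Z$ be the set of points $\lambda v\in X$, with $\lambda\in\U$ and $v$ primitive, at which $\sigma$ vanishes. It is closed and $\Gamma$-invariant. It is the union of the sets $U_vv$, where $U_v=\{\lambda\in\U:\lambda v\in Z\}$ is compact and open. Only finitely many of these sets meet a given compact set.

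\medskip\noindent
\underline{Step 2: cancellation on $Z$.} Cut $U_v$ into small pieces $U$, taken up to sign, on which all the functions $\lambda\mapsto\phi(\lambda u)$, $u\in\Gamma v$, are constant. The values of $\phi$ on the sets $Uu$ add up to $0$. So the restriction of $\phi$ to $Z$ is a combination of functions $1_{\gamma Uv}-1_{Uv}$. Extend each $Uv$ to a compact open subset of $X$ that meets $Z$ exactly in $Uv$. Subtracting the resulting coboundary from $\phi$, we get a function $\tilde\phi$ with compact support in $X\setminus Z$.

\medskip\noindent
\underline{Step 3: mass near $Z$.} Fix $v$ with $U_v\ne\emptyset$. Choose small lattices $\mathcal N_p$ in $v^\perp\otimes\Q_p$, so that
\[
W_v=\Bigl\{\lambda v+y:\ \lambda\in U_v,\ y\in\prod_{p\in\Sigma}\mathcal N_p\Bigr\}
\]
lies in $X$ and meets $Z$ only where $y=0$. We claim that there are a compact open set $W_v^*\subset W_v\setminus Z$ and a constant $C$ such that
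\begin{equation}\label{eq:drift}
\mu(W_v\setminus Z)\le C\mu(W_v^*)
\end{equation}
for every $\Gamma$-invariant Borel measure $\mu$.

It is enough to treat the part of $W_v$ where $y_p\ne0$, for one $p\in\Sigma$. Let $\Lambda\subset\Gamma$ be the subgroup that fixes $v$ and preserves $\mathcal N_{p'}$ for all $p'\ne p$. It is a Zariski dense lattice in $\SO(v^\perp\otimes\Q_p)$. Choose a rational plane in $v^\perp$ that is hyperbolic over $\Q_p$. By the $S$-unit theorem, $\Lambda$ contains a rotation $\omega$ of this plane with eigenvalues $\xi^{\pm1}$, where $s=|\xi|_p>1$. Let $\ell_\pm$ be the two corresponding coordinates.

By Zariski density and the compactness of projective space, there are finitely many $\gamma_i\in\Lambda$ with the following property. For every $y_p\ne0$, some $i$ satisfies
\[
|\ell_+(\gamma_iy_p)|\asymp|\ell_-(\gamma_iy_p)|\asymp\|y_p\|.
\]
Fix a large $j_0$. If $s^{-j-1}<\|y_p\|\le s^{-j}$ with $j\ge j_0$, apply $\omega^{j-j_0}\gamma_i$. The image of $y_p$ has norm $\asymp s^{-j_0}$, and its $\ell_-$-coordinate has size $\asymp s^{j_0-2j}$. The new point therefore lies in $W_v$, is bounded away from $Z$, and determines $j$ up to boundedly many choices. The points with $j<j_0$ are already bounded away from $Z$. This proves \eqref{eq:drift}.

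\medskip\noindent
\underline{Step 4: separation.} Since $\Gamma$ is cocompact in $\prod G_p$, and a compact subset of $X$ meets every orbit of $\prod G_p$ in $X$, there is a compact open set $\Omega_0$ with $\Gamma\Omega_0=X$. Cover $\Omega_0\cap Z$ by finitely many sets $W_v$. Let $\Omega$ be a nonempty compact open subset of $X\setminus Z$ that contains the support of $\tilde\phi$, the set $\Omega_0\setminus\bigcup W_v$, and the sets $W_v^*$.

Consider the span of the functions $1_A-1_{\gamma A}$ with $A,\gamma A\subset\Omega$. If $\tilde\phi$ plus some element of this span is strictly positive on $\Omega$, the element can be taken to be rational, and we are done. Suppose not. By the Hahn--Banach theorem there is a probability measure on $\Omega$ that annihilates the span and gives $\tilde\phi$ a nonpositive integral. It extends to a $\Gamma$-invariant measure $\mu$ on $X$, carried by $\Gamma\Omega$. Then $\mu(Z)=0$, and $\mu(\Omega_0)<\infty$ by \eqref{eq:drift}. So $\mu$ is a nonzero Radon measure on $X$, and
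\begin{equation}\label{eq:contra}
\int\phi\,d\mu=\int\tilde\phi\,d\mu\le0 .
\end{equation}

\medskip\noindent
\underline{Step 5: the contradiction.} Let $I_p$ be the set of $x\in X$ such that $x_p$ lies on no rational line. Let $\nu$ be any $\Gamma$-invariant Radon measure carried by $I_p$. Integrate it against a nonnegative test function of the other coordinates. The result is a measure on $\Q_p^D\setminus\{0\}$ to which Lemma \ref{lem:rigid} applies. Hence $\nu$ is invariant under $\mathrm O_D(\Q_p)$. By strong approximation the closure of $\Gamma G_p^+$ contains $G^+=\prod_{p'\in\Sigma}G_{p'}^+$, so $\nu$ is $G^+$-invariant too.

Write $\mu=\mu_1+\mu_2$, where $\mu_1$ is the restriction of $\mu$ to $I_3$. By (b), $\int\phi''d\mu_1=0$. By (a), every $G^+$-orbit in $X$ meets the open set where $\phi'>0$. Thus
\begin{equation}\label{eq:mu1}
\int\phi\,d\mu_1>0\qquad\text{unless }\mu_1=0.
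\end{equation}

The restriction of $\mu_2$ to any $I_p$ is $G_3^+$-invariant, and is carried by the points with $x_3\ne0$ on a rational line. Since $G_3^+$ can move a rational line to an irrational one, this restriction is zero. So for $\mu_2$-almost every $x$, each $x_p$ lies on a rational line.

We claim that almost surely all the $x_p$ are nonzero and these lines coincide. If not, there are primes $p\ne p'$, independent vectors $v,v'\in\Q^D$, and a relatively compact set $A$ of positive measure on which $x_p\in\Q_pv$ and $0\ne x_{p'}\in\Q_{p'}v'$. (The case $x_p=0$ is included, with $p'=3$.) Consider the elements of $\Gamma$ that fix $v$ and lie in a fixed compact open subgroup at the primes other than $p$. They are Zariski dense in $\SO(v^\perp)$, so they carry $\Q v'$ to infinitely many different lines. They therefore produce infinitely many disjoint translates of $A$ inside one compact subset of $X$. This is impossible for a Radon measure, and the claim follows.

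Thus $\mu_2$ is carried by the points $\lambda v$ with $\lambda\in\U$ and $v$ primitive. Such a point determines $(\lambda,v)$ up to a common sign. By invariance,
\[
\int\phi\,d\mu_2=\frac12\sum_v\int_{\U v}\sigma\,d\mu_2,
\]
where $v$ runs over representatives of the $\Gamma$-orbits of primitive vectors. We have $\sigma>0$ off $Z$ and $\mu_2(Z)=0$. So this integral is positive unless $\mu_2=0$. Together with \eqref{eq:mu1}, this contradicts \eqref{eq:contra}. The Transport Lemma is proved.

\section{Further Observations}\label{sec:7}

Corollary \ref{cor:sign} follows by applying Theorem \ref{thm:main} to $\varepsilon\sum_nF[Mn+r]q^{Mn+r+\alpha}$. As there is no cancellation in \eqref{eq:main}, only powers of $q^M$ occur inside the products, and we may replace $q^M$ by $q$.

For Corollary \ref{cor:decide}, run two searches side by side. One looks for a negative coefficient of $f$. The other runs through the expressions \eqref{eq:main} whose products lie in $\M_w$, and tests each against $f$. The test is finite by the valence formula, because the levels and cusp orders of the products can be computed. The proof of Theorem \ref{thm:main} yields products in $\M_w$, so one of the searches stops.

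We can also say exactly which combinations of modular forms, with different weights and shifts, are sums of positive products.

\begin{theorem}\label{thm:mixed}
Let $F=\sum_jq^{-\alpha_j}f_j$ be a finite sum with integer exponents, where $f_j\in\M_{w_j}$, $w_j\le0$, and the pairs $(\alpha_j,w_j)$ are distinct. Then $F$ has the form \eqref{eq:main} if and only if $f_j\succeq0$ for every $j$.
\end{theorem}

If all $f_j\succeq0$, then $f_j$ has exponents in $\alpha_j+\Z$, and Theorem \ref{thm:main} applies to it. Conversely, each positive product lies in one of the spaces $q^{-\alpha}\M_w$, so it suffices to show that these spaces are independent. Suppose that $\sum q^{-\alpha_j}f_j=0$, and let $N$ be a common level. Replace $\tau$ by $\tau/z$, where $z=Nm\tau+1$. This gives
\[
\sum_je^{-2\pi i\alpha_j\tau/z}\,z^{w_j}f_j(\tau)=0\qquad(m=1,2,\dots).
\]
For fixed $\tau$ the left side is a meromorphic function of $z^{-1/2}$ near $0$, so it vanishes identically. The functions $e^{\alpha s}s^{-w}$ are linearly independent, and hence every $f_j(\tau)=0$.

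For example, Berkovich and Garvan \cite{BG} also proved that $F_0\succeq F_1$ for the products \eqref{eq:Fi}. Here $q^{-1/48}F_0$ and $q^{23/48}F_1$ lie in $\M_{-1/2}$. So $F_0-F_1$ has nonnegative coefficients but is not of the form \eqref{eq:main}. Inequalities between products with different shifts thus lie outside the scope of Theorem \ref{thm:main}, and cannot be proved by identities of that form.

We end with two problems. The first is to bound the number and the periods of the products in \eqref{eq:main} in terms of the level and the coefficients of $f$. The second concerns the multipliers. If $f\succeq0$ has integer coefficients, Theorem \ref{thm:main} shows that some positive integer multiple of $f$ counts a finite disjoint union of classes of colored partitions. We conjecture that $f$ itself does, that is, that the $r_i$ can all be taken equal to $1$.

\end{document}
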